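# On the mean reaction time of a molecule in an explicit solvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a bistable molecule following the Langevin dynamics in a three-dimensional Lennard-Jones solvent. When the barrier and the volume tend to infinity, at arbitrary relative speeds, successive reaction times become independent and exponential. Their means obey the Eyring–Kramers formula corrected by the solvation free energy, and a Hill relation computes them with vanishing bias. The hypotheses on the solvent are static: no relaxation estimate is required, and the solvent may follow Newton's equations without noise. A key step shows that one thermostatted atom makes the fluid ergodic in the thermodynamic limit. An example shows that the quasi-stationary exit rate can be wrong by an arbitrarily large factor in this regime.

## 1 Introduction

The reaction times computed in molecular dynamics are often those of a small molecule, the solute, surrounded by many solvent particles. Let $q\in\mathbb R^d$ and $\mathbf y=(y_1,\dots,y_N)\in\mathbb R^{3N}$ be their positions. In units of $k_BT$, we take the potential energy

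$$V(q,\mathbf y)=\varepsilon^{-1}U(q)+I(q,\mathbf y)+\Phi(\mathbf y).$$

Here $U$ is a double well, $I$ is the solute–solvent Lennard-Jones interaction, and $\Phi$ is the energy of the solvent. Small $\varepsilon$ means that the intramolecular barrier is large compared with $k_BT$, while intermolecular energies are not. The process $X_t=(q_t,p_t,\mathbf y_t,\mathbf v_t)$ solves

$$
\begin{aligned}
dq_t&=\sqrt\varepsilon\,p_t\,dt,& dp_t&=-\sqrt\varepsilon\,\nabla_qV\,dt-\gamma p_t\,dt+\sqrt{2\gamma}\,dW_t,\\
d\mathbf y_t&=\sqrt\varepsilon\,\mathbf v_t\,dt,& d\mathbf v_t&=-\sqrt\varepsilon\,\nabla_{\mathbf y}V\,dt-\gamma'\mathbf v_t\,dt+\sqrt{2\gamma'}\,dW'_t,
\end{aligned}\tag{1.1}
$$

with fixed $\gamma>0$ and $\gamma'\ge0$. For $\gamma'=\gamma$, this is the usual Langevin dynamics with potential $\varepsilon V$ and temperature $\varepsilon$, momenta being measured in units of $\sqrt\varepsilon$. For $\gamma'=0$, the solvent is Newtonian.

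Let $A$ and $B$ be neighbourhoods of the minima $a$ and $b$ of $U$. A reaction time starts when $q_t$ enters $A$ coming from $B$, and ends at the next visit to $B$. The long-run average of these durations is the mean reaction time $T_{AB}$.

Baudel, Guyader and Lelièvre [1] analysed the computation of $T_{AB}$ through the Hill relation. They proved that re-injection from a quasi-stationary distribution (QSD) has a small bias when relaxation to the QSD is much faster than the reaction. This condition concerns the whole system. A fluid has conserved densities, whose relaxation times diverge with the volume, so the condition cannot be expected to hold uniformly in $N$.

In fixed dimension the theory is well developed. The exact Hill relation for the Langevin dynamics is proved in [2]. The Eyring–Kramers formula [3] is proved in [4] for reversible diffusions and in [5] for the Langevin dynamics; see also [6, 7]. Results in unbounded dimension cover, for example, stochastic PDEs on bounded domains [8], mean-field systems [9], and lattice models at vanishing temperature [10]. For a fluid at fixed density and temperature, rate theory goes back to the physical literature [11, 12], and we know of no rigorous counterpart.

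The aim of this work is to provide one. Let $z$ be the saddle point of $U$, $-\omega^2$ the negative eigenvalue of $\nabla^2U(z)$, and $\lambda$ the positive root of $\lambda^2+\gamma\lambda=\omega^2$. Our main result, Theorem 6.1, states that reaction times are asymptotically independent and exponential, and that

$$
T_{AB}\sim\bar T:=\frac{2\pi}{\lambda}\sqrt{\frac{|\det\nabla^2U(z)|}{\det\nabla^2U(a)}}\;\exp\Big(\frac{U(z)-U(a)}{\varepsilon}+F(z)-F(a)\Big).\tag{1.2}
$$

Here $F$ is the solvation free energy in the infinite fluid. No relation is imposed between $\varepsilon\to0$ and the volume.

The difficulty is that a solute falling from the saddle collides with the solvent at energies of order $1/\varepsilon$, and we have no bound on the time the fluid needs to recover. The proof avoids following these trajectories. After the setting is described in Section 2, it proceeds in three steps.

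- Section 3 derives a weak form of the Hill relation, together with an energy estimate. It applies both to committor functions and to Laplace transforms of hitting times.
- Section 4 shows that the infinite-volume limits of these functions are constant in each well. The same argument gives an ergodic theorem for a Newtonian fluid containing one thermostatted atom (Theorem 4.2).
- Section 5 expresses the flux through the saddle in terms of the two constants.

Section 6 deduces the results on reaction times. Appendix A contains the example on the QSD, and Appendix B collects all the proofs.

## 2 The solute–solvent setting

### 2.1 Notation and assumptions

**The solvent.** The solute has $M$ atoms, so $q=(q^1,\dots,q^M)$ and $d=3M$. Let $w(y)=c_1|y|^{-12}-c_2|y|^{-6}$ with $c_1>0$ and $c_2\ge0$. Let $\phi$ be another potential of this form, or $\phi=0$. We consider a sequence of systems with parameters $\varepsilon=\varepsilon_n\le1$ and

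$$I(q,\mathbf y)=\sum_{i,j}w(q^i-y_j),\qquad \Phi_n(\mathbf y)=\sum_{i<j}\phi(y_i-y_j)+\sum_j\Psi_n(y_j).$$

The wall potential $\Psi_n\ge0$ is smooth on the container $\{|y|<R_n+1\}$, diverges at its boundary, and vanishes for $|y|\le R_n$, where $R_n\to\infty$.

The number $N$ may be deterministic or random, which covers the canonical and grand-canonical ensembles. Let $\rho_n$ be the law of the pure solvent: given $N$, its density is proportional to $e^{-\Phi_n}$. We also view $\mathbf y$ as a subset of $\mathbb R^3$. A function is *local* if it depends on the solvent only through the particles in a fixed ball.

**Assumption A.**

- **[A1]** The $k$-point correlation functions of $\rho_n$ are at most $C_0^k$, for all $k$ and $n$.
- **[A2]** $\rho_n(\varphi)\to\rho(\varphi)$ for every bounded measurable local $\varphi$, where $\rho$ is a Gibbs measure for $\phi$ with activity $\mathfrak z>0$. That is, with $E(y,\mathbf y)=\sum_j\phi(y-y_j)$, for all $G\ge0$,
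$$\int\sum_{y\in\mathbf y}G(y,\mathbf y\setminus y)\,\rho(d\mathbf y)=\mathfrak z\iint G(y,\mathbf y)e^{-E(y,\mathbf y)}\,dy\,\rho(d\mathbf y).\tag{2.1}$$
- **[A3]** $\rho$ is a pure phase: its tail $\sigma$-field is trivial.

**Remark 2.1 (On Assumption A).** In the grand-canonical ensemble, [A1] is Ruelle's bound, valid at all temperatures and activities ([13], and [14] for external potentials). Limit points are then Gibbs measures. Assumption A therefore holds whenever the tempered Gibbs measure is unique, in particular at small activity. We use no smallness and no rate of decay of correlations.

**The solute.** We always assume that $U$ is smooth and $U(q)\ge c|q|^2-C$. Here and below, $c$ and $C$ denote positive constants independent of $n$.

**Assumption B.**

- **[B1]** $\{U<0\}$ has two connected components $O_A$ and $O_B$, with $\bar O_A\cup\bar O_B=\{U\le0\}$ and $\bar O_A\cap\bar O_B=\{z\}$. The point $z$ is a nondegenerate critical point of index one.
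- **[B2]** $U$ has unique global minimizers $a$ on $O_A$ and $b$ on $O_B$, both nondegenerate.
- **[B3]** $A\subset O_A$ and $B\subset O_B$ are compact, and $\eta:=-\inf_{(A\cup B)^c}U$ satisfies $\eta<\min(-U(a),-U(b))$.

For instance, $A$ and $B$ may be the two parts of $\{U\le-\eta\}$, for any small $\eta>0$. The wells may contain other local minima.

**Measures and operators.** Let $\mathcal G$ denote standard Gaussian laws, and $\langle\cdot\rangle$ the Gaussian average in $p$. Let $\hat\rho_n$ be the law of $Y=(\mathbf y,\mathbf v)$ obtained from $\rho_n$ by adding independent standard Gaussian velocities. The index $n=\infty$ refers to $\rho$. We use the following measures.

| Measure | Role |
|---|---|
| $\Lambda_n=dq\,\mathcal G(dp)\,\hat\rho_n(dY)$ | reference measure |
| $m_0=e^{-I}\Lambda_n$ | equilibrium without $U$ |
| $m=\varepsilon^{-d/2}e^{-U/\varepsilon}m_0$ | equilibrium, scaled so that the flux is of order one |
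| $\mu=m/m(1)$ and $\mu_A=\mu(\,\cdot\mid q\in A)$ | Gibbs probability measures |

We write $m(A)$ for $m(q\in A)$. The generator of (1.1) is

$$L=\sqrt\varepsilon\,\mathcal L-\varepsilon^{-1/2}\nabla U\cdot\nabla_p+S,$$

where, with $\mathbf w(q)=(\nabla_{y_j}I(q,\mathbf y))_j$,

$$
\begin{aligned}
\mathcal L&=p\cdot\nabla_q-\nabla_qI\cdot\nabla_p+\mathcal L_0-\mathbf w(q)\cdot\nabla_{\mathbf v},\qquad \mathcal L_0=\mathbf v\cdot\nabla_{\mathbf y}-\nabla\Phi_n\cdot\nabla_{\mathbf v},\\
S&=\gamma(\Delta_p-p\cdot\nabla_p)+\gamma'(\Delta_{\mathbf v}-\mathbf v\cdot\nabla_{\mathbf v}).
\end{aligned}
$$

Set $\Gamma(f)=\gamma|\nabla_pf|^2+\gamma'|\nabla_{\mathbf v}f|^2$ and $\mathcal E(f)=\int\Gamma(f)\,dm$. The same letters denote the associated bilinear forms.

For each $N$, the total energy $H$ has compact sublevel sets and $LH$ is bounded above, so there is no explosion. The measure $\mu$ is invariant, and the stationary process is reversible up to the flip $\sharp$ of all momenta. In particular $L^*g^\sharp=(Lg)^\sharp$. These facts are classical for smooth potentials, and follow here by modifying $V$ on $\{V>K\}$ and letting $K\to\infty$.

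### 2.2 Preliminary results

The solvation free energy is given by Widom's formula, $e^{-F_n(q)}=\int e^{-I(q,\mathbf y)}\rho_n(d\mathbf y)$. We set $F=F_\infty$.

**Lemma 2.2.** *Under Assumption A, every moment of $(1+|\nabla_qI|)e^{-I}$ under $\rho_n$ is bounded uniformly in $q$ and $n\le\infty$. Moreover, $F$ is finite and continuous, and $F_n\to F$ locally uniformly.*

The next lemma says that moving the solute can push the solvent in every direction. It uses both the singularity and the analytic tail of $w$.

**Lemma 2.3.** *Let $\mathbf y$ be a set of distinct points with $\sum_j(1+|y_j|)^{-4}<\infty$. Let $\mathcal Q$ be dense in a nonempty open subset of $\mathbb R^d$, with $q^i\notin\mathbf y$ for all $q\in\mathcal Q$ and all $i$. Then the vectors $\mathbf w(q)-\mathbf w(q')$, for $q,q'\in\mathcal Q$, span a dense subspace of $\ell^2(\mathbf y;\mathbb R^3)$.*

## 3 The Hill relation in weak form

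Consider the stationary process $(X_t)_{t\in\mathbb R}$, and write $\mathbf E=m(1)\,\mathbb E_\mu$. A *label* is a càdlàg process $\zeta_t\in[0,1]$, given by a fixed function of the past $(X_{t+r})_{r\le0}$, such that

$$\|\zeta\|:=\mathbf E\int_{(0,1]}|d\zeta_t|<\infty.$$

Its *profile* $f$ and its *source* $\pi$ are defined by

$$f(X_0)=\mathbb E_\mu[\zeta_0\mid X_0],\qquad \pi(g)=\mathbf E\int_{(0,1]}g(X_t)\,d\zeta_t.$$

**Proposition 3.1.** *For every smooth bounded $g$ with $Lg\in L^1(m)$,*

$$\int f\,Lg\,dm=-\pi(g).\tag{3.1}$$

*Moreover, $f$ belongs to the domain of $\mathcal E$, and*

$$\mathcal E(f)\le\liminf_{t\to0}t^{-1}\mathbf E\big[f(X_t)(\zeta_t-\zeta_0)\big]\le\|\zeta\|.\tag{3.2}$$

For the committor, (3.1) corresponds to the weak definition of the equilibrium measure in [5]. No boundary regularity is involved.

The basic example is the label $\zeta^A$, equal to $1$ if $A$ was visited more recently than $B$, and to $0$ otherwise. Let $h$ be its profile and $k$ the $\mathbf E$-mean number of its upward jumps per unit time. The reactive entrance distribution $\nu_{\rm E}$ is the Palm law of $X$ at these jumps. Let $\tau_B=\inf\{t\ge0:q_t\in B\}$ and $T_{AB}=\mathbb E_{\nu_{\rm E}}[\tau_B]$.

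**Lemma 3.2.** *For each value of $N$, the process is ergodic. Under Assumption B, $0<k<\infty$ and, for all $\varphi\ge0$,*

$$\int\varphi\,h\,dm=k\,\mathbb E_{\nu_{\rm E}}\int_0^{\tau_B}\varphi(X_t)\,dt.\tag{3.3}$$

This is the continuous-time form of the Hill relation of [1, 2]. It gives $T_{AB}=m(h)/k$. For deterministic $N$, ergodicity identifies $T_{AB}$ with the long-run average of the introduction.

Wherever $m$ is large, a profile is almost independent of $p$ and almost conserved by $\mathcal L$.

**Lemma 3.3.** *Suppose that Assumption A holds. Let $\mathcal K$ be a compact subset of a fixed ball of $\mathbb R^d$, with $\delta:=\|\zeta\|\max_{\mathcal K}e^{U/\varepsilon}\le1$. Then*

$$\int_{q\in\mathcal K}|f-\langle f\rangle|^2dm_0\le\delta/\gamma.\tag{3.4}$$

*If $\varphi$ is smooth and bounded, vanishes for $q\notin\mathcal K$, and $\mathcal L\varphi,S\varphi,\Gamma(\varphi)^{1/2}\in L^2(m_0)$, then*

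$$\Big|\int f\,\mathcal L\varphi\,dm_0\Big|\le C\varepsilon^{-1}\sqrt\delta\,\big(\|\varphi\|_\infty+\|\Gamma(\varphi)^{1/2}\|_{L^2(m_0)}\big).\tag{3.5}$$

## 4 Why is one thermostatted atom enough?

We say that profiles $f_n$ *converge locally* to $f\in L^\infty(\Lambda_\infty)$ if

$$\int f_n\varphi\,d\Lambda_n\to\int f\varphi\,d\Lambda_\infty$$

for all bounded local $\varphi$ vanishing for large $|q|$. By [A2], $\limsup|\int f_n\varphi\,d\Lambda_n|\le\|\varphi\|_{L^1(\Lambda_\infty)}$. A diagonal argument thus shows that locally convergent subsequences always exist.

**Proposition 4.1.** *Suppose that Assumption A holds. Let $O\subset\mathbb R^d$ be open and connected, and let $\zeta_n$ be labels such that, for every compact $\mathcal K\subset O$,*

$$\varepsilon_n^{-2}\|\zeta_n\|\max_{\mathcal K}e^{U/\varepsilon_n}\to0.$$

*Then every local limit of their profiles is almost everywhere constant on $\{q\in O\}$.*

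This statement replaces the usual mixing estimate. Its proof does not require constructing the infinite dynamics. A first consequence has nothing to do with metastability.

**Theorem 4.2.** *Suppose that Assumption A holds, and take $\varepsilon=1$ and any $\gamma'\ge0$. Let $\mu_\infty$ be the probability measure proportional to $e^{-U-I}\Lambda_\infty$. For every bounded local $\varphi$ and every sequence $t_n\to\infty$,*

$$\mathbb E_\mu\Big|\frac1{t_n}\int_0^{t_n}\varphi(X_t)\,dt-\mu_\infty(\varphi)\Big|^2\to0.$$

Take $M=1$ and $\gamma'=0$. Time averages in a Newtonian Lennard-Jones fluid then converge after a time independent of the volume, as soon as a single confined atom is thermostatted.

**Remark 4.3 (Related ergodic results).** Finite systems with few noisy degrees of freedom are studied in [15, 16]. For infinite systems, [17, 18] classify translation-invariant stationary states, with a conservative noise acting throughout space. As in these last two works, we treat velocities first and positions afterwards. The last step of our proof passes from canonical to grand-canonical tail triviality, a question studied in [19].

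## 5 On the flux through the saddle point

From now on, Assumptions A and B hold and $\varepsilon_n\to0$. Set

$$\kappa=\frac{\lambda}{2\pi}\,\frac{(2\pi)^{d/2}\,e^{-F(z)}}{\sqrt{|\det\nabla^2U(z)|}}.$$

Lemma 2.2 and Laplace's method give

$$m(A)\sim\kappa\bar T,\qquad m\big((A\cup B)^c\big)\le C\varepsilon^{-d/2}e^{\eta/\varepsilon}=o(\bar T).\tag{5.1}$$

**Proposition 5.1.** *For large $n$ there are smooth functions $\sigma(q)$ and $g(q,p)$, with values in $[0,1]$, equal to $0$ on $A$ and to $1$ on $B$, with the following properties.*

1. *$\|L\sigma\|_{L^1(m)}\le C$, $\ Lg$ and $Lg^\sharp$ belong to $L^1(m)$, and $\mathcal E(g)\to\kappa$.*
2. *Let $f_n$ be locally convergent profiles with $\|\zeta_n\|\le C$. Let $c_A$ and $c_B$ be the constant values of their limit on $O_A$ and $O_B$, given by Proposition 4.1. Then $\mu_A(f_n)\to c_A$ and*
$$\lim\int f_nLg\,dm=\lim\int f_n^\sharp Lg\,dm=\kappa(c_A-c_B).\tag{5.2}$$

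Near the saddle, $g$ is Kramers' explicit solution [3]. Testing against such a function is the method of [5], and of the resolvent approach to metastability [20]. The additional work is to pass from local convergence inside the wells to information at distance $\sqrt\varepsilon\log(1/\varepsilon)$ from the saddle.

## 6 Back to the mean reaction time

We can now state the main result.

**Theorem 6.1.** *Suppose that Assumptions A and B hold, with $\gamma>0$ and $\gamma'\ge0$. Let $\varepsilon_n\to0$ at any speed, and define $\bar T$ by (1.2).*

1. *$T_{AB}/\bar T\to1$.*
2. *For every $s>0$, and for $\nu=\mu_A$ as well as $\nu=\nu_{\rm E}$,*
$$\int\Big|\mathbb E_X\big[e^{-s\tau_B/\bar T}\big]-\frac1{1+s}\Big|\,\nu(dX)\to0.$$
3. *Under $\mathbb P_{\nu_{\rm E}}$, any fixed number of successive reaction times, from $A$ to $B$, then from $B$ to $A$, and so on, each divided by its mean, converge in law to independent standard exponential variables.*

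By the second item, the exponential law holds conditionally on a typical initial state of the whole solvent.

For numerical purposes, consider the return process which is restarted from $\mu_A$ when it reaches $B$ or has run for a time $t_n$. The inverse of its steady flux into $B$ is

$$\widehat T=\frac{\mathbb E_{\mu_A}[\tau_B\wedge t_n]}{\mathbb P_{\mu_A}(\tau_B\le t_n)}.$$

**Corollary 6.2.** *If $\liminf\varepsilon_n\log t_n>\eta$ and $t_n=O(\bar T)$, then $\widehat T/T_{AB}\to1$.*

Since $\eta$ can be chosen arbitrarily small, runs whose length is an arbitrarily small power of $T_{AB}$ suffice to remove the bias, whatever the volume. As in [1], the denominator is a rare-event probability, to be estimated by a method such as splitting.

**Remark 6.3 (Scope).** Assumption [A3] is qualitative, and we obtain no convergence rate. The minima of $U$ are isolated, as for an anchored molecule. In our scaling, the solvent enters (1.2) only through $F$. We do not treat the regime of [12], in which it also modifies $\lambda$.

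## Appendix A. The quasi-stationary rate in a large solvent

Re-injection from the QSD of the process killed in $B$ aims at the decay rate

$$k_{\rm Q}=\limsup_{t\to\infty}-\frac1t\log\mathbb P_\mu(\tau_B>t).$$

One might expect Theorem 6.1 to imply $k_{\rm Q}T_{AB}\to1$. It does not.

**Setting.** Take $M=2$, $\phi=0$, $w(y)=|y|^{-12}$, $\gamma'=0$, a radial wall, and $N=\lfloor\mathfrak z\int e^{-\Psi_n}\rfloor$. Assumption A holds, with $\rho$ a Poisson process. With $e_3$ the vertical unit vector, let

$$\xi(q)=(q^1-q^2)\cdot e_3/\sqrt2,\qquad U=\xi^4-3\xi^2+|q|^2.$$

Let $A$ and $B$ be the parts of $\{U\le-1/2\}$ where $\xi<0$ and $\xi>0$. Assumption B holds, with $z=0$ and $U(a)=-1$.

**Proposition A.1.** *There are $c,C>0$ such that, for every $\mathfrak z>0$, some sequence $\varepsilon_n\to0$ satisfies $\limsup k_{\rm Q}T_{AB}\le Ce^{-c\mathfrak z}$.*

In this example the solvent accelerates the reaction. A trajectory which must survive for a very long time can set the solvent in rotation, which drives it to the wall and leaves the solute in a vacuum. There is no conflict with [1], where fast relaxation to the QSD is assumed.

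## Appendix B. Proofs

Throughout, $\chi$ is a smooth nonincreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We set $u(t)=\sqrt e\,\sin t$. Under the standard Gaussian law, $u(t)$ has mean $0$, while $tu(t)$ and $u'(t)$ have mean $1$.

### Proof of Lemma 2.2

By [A1], for every $\varphi\ge0$,

$$\int\sum_j\varphi(y_j)\,d\rho_n\le C_0\int\varphi,\qquad\int\prod_j(1+\varphi(y_j))\,d\rho_n\le e^{C_0\int\varphi}.\tag{B.1}$$

These bounds pass to $\rho$ by [A2] and monotone approximation. Since $(1+|\nabla w|)e^{-w}\le1+C(1+|y|)^{-6}$, we have

$$(1+|\nabla_qI|)e^{-I}\le\prod_{i,j}\big(1+C(1+|q^i-y_j|)^{-6}\big).$$

Any power of the right-hand side is controlled by (B.1). This gives the moment bounds, and shows that the functions $e^{-F_n}$ are uniformly bounded and uniformly Lipschitz.

Call a function *quasi-local* if it can be approximated by bounded local functions in $L^1$, uniformly over large $n\le\infty$. Both [A2] and local convergence of profiles extend to such functions.

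If the particles with $|y_j|>r$ are deleted from $I$, or from a force acting in a fixed ball, the deleted sum tends to zero in $L^1$ as $r\to\infty$, uniformly in $n$, by (B.1). A continuous expression in such sums is therefore quasi-local provided that its truncations stay bounded in $L^2$. This applies to $e^{-I}$, so $e^{-F_n}\to e^{-F}$ pointwise, hence locally uniformly. Finally $e^{-F}>0$, because $I(q,\cdot)$ is finite $\rho$-almost surely. ∎

### Proof of Lemma 2.3

Let $\mathbf c\in\ell^2$ be orthogonal to all the differences, and put $K(x)=\sum_jc_j\cdot\nabla w(y_j-x)$. The series converges uniformly on a complex neighbourhood of each point of $\mathbb R^3\setminus\mathbf y$. Thus $K$ is real-analytic on this connected set.

By hypothesis, $\sum_iK(q^i)$ is constant on $\mathcal Q$, hence on a ball by continuity. Varying $q^1$ alone shows that $K$ is constant on an open set, and therefore on $\mathbb R^3\setminus\mathbf y$. But $K$ is unbounded near $y_j$ unless $c_j=0$. ∎

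### Proof of Proposition 3.1

By Itô's formula,

$$\zeta_tg(X_t)-\zeta_0g(X_0)-\int_0^t\zeta_rLg(X_r)\,dr-\int_{(0,t]}g(X_r)\,d\zeta_r$$

is a local martingale. Its supremum over $[0,1]$ is integrable, so it has mean zero. Stationarity gives (3.1).

Let $\mathcal E_t(f,g)=(2t)^{-1}\mathbf E[(f(X_t)-f(X_0))(g(X_t)-g(X_0))]$. By the definition of $f$ and the Markov property,

$$\mathcal E_t(f,f)=t^{-1}\mathbf E[f(X_t)(\zeta_t-\zeta_0)]\le\|\zeta\|.$$

For $g\in C_c^\infty$, we have $\mathcal E_t(f,g)\to-\int fSg\,dm$ as $t\to0$, since $L+L^*=2S$. The Cauchy–Schwarz inequality yields

$$\Big|\int fSg\,dm\Big|^2\le\mathcal E(g)\liminf_{t\to0}\mathcal E_t(f,f).$$

The Ornstein–Uhlenbeck operator $S$ acts only on momenta and is essentially self-adjoint on $C_c^\infty$. The inequality thus holds for all $g$ in its domain. Take $g=\mathbf 1_{[0,K]}(-S)f$ and let $K\to\infty$ to get (3.2). ∎

### Proof of Lemma 3.2

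Fix $N$, and let $f$ be an invariant function with values in $[0,1]$. It is the profile of a label which is constant in time. By Proposition 3.1, $\mathcal E(f)=0$ and $L^*f=0$ in the sense of distributions. Hence $\nabla_pf=0$ and

$$p\cdot\nabla_qf+\mathcal L_0f-\mathbf w(q)\cdot\nabla_{\mathbf v}f=0.$$

The coefficient of $p$ gives $\nabla_qf=0$. Subtracting the equations at two values of $q$ and using Lemma 2.3 gives $\nabla_{\mathbf v}f=0$. The coefficient of $\mathbf v$ then gives $\nabla_{\mathbf y}f=0$. Collisions have codimension three, so the phase space and its $q$-sections are connected, and $f$ is constant.

Consequently $A$ and $B$ are visited at arbitrarily large positive and negative times, and $k>0$. Between two jumps of $\zeta^A$, the solute travels at least $\operatorname{dist}(A,B)$. Since $\mathbf E|p_0|<\infty$, this gives $k<\infty$.

The set $\{t:\zeta^A_t=1\}$ is the disjoint union of the intervals running from an upward jump to the next visit to $B$. Campbell's formula for the stationary process of upward jumps and the strong Markov property give (3.3). ∎

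### Proof of Lemma 3.3

By (3.2), $\int_{q\in\mathcal K}\Gamma(f)\,dm_0\le\delta$. The Gaussian Poincaré inequality gives (3.4). For $g=e^{U/\varepsilon}\varphi$,

$$Lg=e^{U/\varepsilon}\big[\sqrt\varepsilon\,\mathcal L\varphi+\varepsilon^{-1/2}\nabla U\cdot(p\varphi-\nabla_p\varphi)+S\varphi\big].$$

Insert this in (3.1) and integrate by parts in the momenta:

$$\sqrt\varepsilon\int f\mathcal L\varphi\,dm_0=-\varepsilon^{d/2}\pi(g)-\varepsilon^{-1/2}\int\varphi\,\nabla U\cdot\nabla_pf\,dm_0+\int\Gamma(f,\varphi)\,dm_0.$$

We have $|\pi(g)|\le\delta\|\varphi\|_\infty$ and $m_0(\mathcal K)\le C$. The Cauchy–Schwarz inequality gives (3.5). ∎

### Proof of Proposition 4.1

Let $f$ be a local limit, restricted to $q\in O$, and write $\hat\rho=\hat\rho_\infty$. By (3.4) and the quasi-locality of $e^{-I}$, $f$ does not depend on $p$.

**Test functions.** Call a function $G(Y)$ *regular* if:

- it is bounded, local, and smooth as a function of any finite number of particles;
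- its derivatives of order at most two are bounded by a polynomial in $\sum_{|y_j|\le r}(1+|v_j|)$, for some $r$;
- $\nabla_{v_j}G=0$ whenever another particle lies within some fixed distance of $y_j$.

For a compact $\mathcal K\subset\mathbb R^d$, let $\mathcal K^*=\{q^i:q\in\mathcal K,\ i\le M\}$. We say that $G$ *avoids* $\mathcal K$ if it vanishes whenever a particle lies in some fixed neighbourhood of $\mathcal K^*$.

Here are examples. Let $\chi_\theta:\mathbb R^3\to[0,1]$ be smooth, equal to $1$ within distance $\theta$ of $\mathcal K^*$ and to $0$ beyond $2\theta$. Set

$$G_\theta=\prod_j(1-\chi_\theta(y_j))\prod_{i\ne j}\big(1-\chi(|y_j|/r)\,\chi(|y_i-y_j|/\theta)\big).$$

For $\varphi_0,\varphi_1\in C_c^\infty$, with $\varphi_1$ supported in $\{|y|\le r\}$, the function

$$G=G_\theta\exp\Big(\mathrm i\sum_j\big(\varphi_0(y_j)+\varphi_1(y_j)\cdot v_j\big)\Big)\tag{B.2}$$

is regular and avoids $\mathcal K$. As $\theta\to0$, $G_\theta$ tends to the indicator of $\{\mathbf y\cap\mathcal K^*=\emptyset\}$. The exponentials are stable under products and conjugation, and generate the $\sigma$-field. An integrable function orthogonal to all of them is therefore zero.

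**The limiting equations.** Let $\psi_0\in C_c^\infty(O)$, and let $G$ be regular and avoid $\operatorname{supp}\psi_0$. Let $\psi$ be either $\psi_0(q)u(p_i)$ or $\psi_0(q)$. Apply (3.5) to $\varphi=\psi\,G\,e^I\chi(I/K)$. The norms on its right-hand side are bounded in $n$ by (B.1), and

$$e^{-I}\mathcal L\varphi=\chi(I/K)\big[\mathcal L(\psi G)+\psi G\,\mathcal LI\big]+K^{-1}\chi'(I/K)\,\psi G\,\mathcal LI.$$

For large $n$ the wall does not appear in this expression. The conditions on $G$ remove all singular forces. By (B.1), the expression and its truncations are thus bounded in $L^2$, and it is quasi-local. Letting $n\to\infty$ and then $K\to\infty$, we obtain

$$\int f\,\big[\mathcal L(\psi G)+\psi G\,\mathcal LI\big]\,d\Lambda_\infty=0.$$

Set $D_{\mathbf c}G=\sum_jc_j\cdot(v_jG-\nabla_{v_j}G)$. The bracket equals

$$G\big[p\cdot\nabla_q\psi+\nabla_qI\cdot(p\psi-\nabla_p\psi)\big]+\psi\big[\mathcal L_0G+D_{\mathbf w(q)}G\big].$$

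Average in $p$, using $\langle p\psi-\nabla_p\psi\rangle=0$. The two choices of $\psi$ give

$$\iint f\,G\,\partial_i\psi_0\,dq\,d\hat\rho=0,\qquad\iint f\,\psi_0\big[\mathcal L_0G+D_{\mathbf w(q)}G\big]dq\,d\hat\rho=0.\tag{B.3}$$

**Step 1: $f$ does not depend on $q$.** Let $\mathcal K\subset O$ be a closed ball with rational centre and radius. Use (B.2) in the first identity of (B.3), and let $\theta\to0$. For almost every $Y$ with $\mathbf y\cap\mathcal K^*=\emptyset$, the function $f(\cdot,Y)$ is then constant on $\mathcal K$. For a given $\mathbf y$, the interiors of these balls cover the connected set $\{q\in O:q^i\notin\mathbf y\text{ for all }i\}$. Thus $f=f(Y)$.

By continuity in $q$, the second identity now reads

$$\int f\big[\mathcal L_0G+D_{\mathbf w(q)}G\big]d\hat\rho=0\tag{B.4}$$

for every $q\in O$ and every regular $G$ avoiding $\{q\}$.

**Step 2: $f$ does not depend on $\mathbf v$.** Subtract (B.4) at two rational points $q,q'\in O$. This gives $\int fD_{\mathbf c}G\,d\hat\rho=0$ for $\mathbf c=\mathbf w(q)-\mathbf w(q')$ and $G$ as in (B.2), with $\mathcal K=\{q,q'\}$.

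The operator $D_{\mathbf c}$ commutes with multiplication by functions of the positions. Varying $\varphi_0$ and $\theta$, we may therefore condition on $\mathbf y$. Let $\varphi_1$ range over a countable family such that, for every $\mathbf y$, the sequences $\mathbf t=(\varphi_1(y_j))_j$ approximate all finitely supported ones. For almost every $\mathbf y$, we get

$$\int f(\mathbf y,\mathbf v)\;\mathbf c\cdot(\mathbf v-\mathrm i\mathbf t)\,e^{\mathrm i\mathbf t\cdot\mathbf v}\,\mathcal G(d\mathbf v)=0$$

for all these $\mathbf c$ and all finitely supported $\mathbf t$.

The left-hand side is continuous in $\mathbf c\in\ell^2$. By (B.1), Lemma 2.3 applies almost surely, so the identity holds for every $\mathbf c\in\ell^2$. Hence $\hat f(\mathbf t)=\int fe^{\mathrm i\mathbf t\cdot\mathbf v}d\mathcal G$ satisfies $\nabla\hat f=-\mathbf t\hat f$. It follows that $\hat f(\mathbf t)=\hat f(0)e^{-|\mathbf t|^2/2}$, so $f=f(\mathbf y)$.

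**Step 3: $f$ is unchanged when a particle is moved.** Fix $q\in O$, a closed rational ball $Q\subset\mathbb R^3$ containing none of the $q^i$, and a smooth $\varphi$ supported in $Q$. Let

$$G_0=e^{\mathrm i\sum_j\varphi_0(y_j)}\prod_j(1-\chi_\theta(y_j)),$$

where $\chi_\theta$ is now built from the set $Q\cup\{q^1,\dots,q^M\}$. For $l\in\{1,2,3\}$, put

$$G(Y)=\sum_ju(v_j\cdot e_l)\,\varphi(y_j)\,G_0(\mathbf y\setminus y_j).$$

At most one term is nonzero, and $G$ is regular and avoids $\{q\}$. In (B.4), average over $\mathbf v$, which removes $D_{\mathbf w(q)}G$. Then use (2.1). The result is

$$\int G_0(\mathbf y)\int f(\mathbf y\cup y)\,\partial_l\big(\varphi\,e^{-E(\cdot,\mathbf y)}\big)(y)\,dy\,\rho(d\mathbf y)=0.$$

For almost every $\mathbf y$ disjoint from $Q$, the function $e^{-E(\cdot,\mathbf y)}$ is smooth and positive on $Q$, so $y\mapsto f(\mathbf y\cup y)$ is constant there. By connectedness, there is a function $f^+$ such that $f(\mathbf y\cup y)=f^+(\mathbf y)$ for almost every $(y,\mathbf y)$.

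**Step 4: $f$ is unchanged when a particle is added.** Choose a bounded local $f'$ with $\|f-f'\|_{L^2(\rho)}\le\theta$, and a unit cube $Q$ outside the region on which $f'$ depends. Let $N_Q$ be the number of particles in $Q$, and $\Xi=\int_Qe^{-E(y,\cdot)}dy$. Both are bounded in $L^2(\rho)$ uniformly in $Q$, by (B.1). Using (2.1) twice,

$$
\mathfrak z\int|f^+-f|\,\Xi\,d\rho=\int\sum_{y\in\mathbf y\cap Q}|f(\mathbf y)-f(\mathbf y\setminus y)|\,d\rho\le\int|f-f'|\,(N_Q+\mathfrak z\,\Xi)\,d\rho\le C\theta.
$$

Again by (B.1), $\beta(K):=\sup_y\rho(E(y,\cdot)>K)$ tends to $0$ as $K\to\infty$. Since $|f^+-f|\le1$, we obtain

$$\|f^+-f\|_{L^1(\rho)}\le Ce^K\theta+\beta(K).$$

Letting $\theta\to0$ and then $K\to\infty$ gives $f^+=f$.

By (2.1), almost surely $f(\mathbf y)=f(\mathbf y\setminus y)$ for all $y\in\mathbf y$. Also by (2.1), any almost sure property of $\mathbf y$ is almost surely shared by all the configurations $\mathbf y\setminus y$. By induction, $f$ is unchanged when finitely many particles are deleted. It is thus tail measurable, and constant by [A3]. ∎

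### Proof of Theorem 4.2

We may assume $0\le\varphi\le1$. The label $\zeta_t=t_n^{-1}\int_{t-t_n}^t\varphi(X_r)\,dr$ satisfies $\|\zeta\|\le C/t_n$. Proposition 4.1 applies with $O=\mathbb R^d$, so every local limit of its profile $f_n$ is constant.

The law of $q$ is tight by Lemma 2.2, and $\mu(f_n)=\mu(\varphi)\to\mu_\infty(\varphi)$. The constant is therefore $\mu_\infty(\varphi)$. Hence

$$\mathcal C_n(t_n):=\frac1{t_n}\int_0^{t_n}\mathbb E_\mu[\varphi(X_0)\varphi(X_r)]\,dr=\mu(\varphi f_n)\to\mu_\infty(\varphi)^2$$

for every sequence $t_n\to\infty$. The second moment of the time average equals $2\int_0^1\theta\,\mathcal C_n(\theta t_n)\,d\theta$. It has the same limit by dominated convergence. ∎

### Proof of Proposition 5.1

Work in an orthonormal eigenbasis of $\nabla^2U(z)$, with the first vector along the unstable direction and pointing towards $O_B$. Set

$$x=(x_1,x_\perp)=(q-z)/\sqrt\varepsilon,\qquad R=\log(1/\varepsilon),$$

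so that $\varepsilon^{-d/2}dq=dx$. Uniformly for $|x|\le2R$,

$$U/\varepsilon=-\omega^2x_1^2/2+Q(x_\perp)+o(1),$$

where $Q$ is a positive definite quadratic form. Fix a narrow convex cone $\mathcal D=\{\mathsf e:|\mathsf e_\perp|<-c_0\mathsf e_1\}$. For small $\mathsf e\in\mathcal D$, we have $z+\mathsf e\in O_A$ and $U(z+\mathsf e)\le-c|\mathsf e|^2$.

**Step 1: transport to the critical points.** Let $\tilde f_n(q)=\int f_ne^{-I}\,d\mathcal G\,d\hat\rho_n$. This function is uniformly bounded, and is unchanged when $f_n$ is replaced by $f_n^\sharp$.

For a smooth vector field $J$ supported in $\mathcal K$, apply (3.5) to $\varphi=\sum_iJ_i(q)u(p_i)$. We have

$$\mathcal L\varphi=\sum_{i,l}p_lu(p_i)\,\partial_lJ_i-\sum_i\partial_iI\,J_i\,u'(p_i).$$

In the first sum, replace $f_n$ by $\langle f_n\rangle$ using (3.4). Bound the second sum by Lemma 2.2. With $\delta$ as in Lemma 3.3, this gives

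$$\Big|\int\tilde f_n\operatorname{div}J\,dq\Big|\le C\|J\|_{L^1}+C\varepsilon^{-1}\sqrt\delta\,\|J\|_{C^1}.\tag{B.5}$$

Let $r_n$ be smooth functions with $\|r_n\|_{L^1}\le C$ and $\|r_n\|_{C^1}\le\varepsilon^{-C}$, whose supports shrink to $q_*\in\{a,z\}$. If $q_*=z$, suppose that they are supported in $\{x\in\mathcal D,\ x_1\le-R/2\}$. We claim that

$$\int\tilde f_nr_n\,dq=c_Ae^{-F(q_*)}\int r_n\,dq+o(1).\tag{B.6}$$

Fix a small $\theta>0$. For $\mathsf e\in\mathcal D$ with $|\mathsf e|\le\theta$, let $J(q)=\mathsf e\int_0^1r_n(q-t\mathsf e)\,dt$. Then $\operatorname{div}J=r_n-r_n(\cdot-\mathsf e)$ and $\|J\|_{L^1}\le C\theta$. On the support of $J$ we have $U/\varepsilon\le-cR^2$, by convexity of $\mathcal D$ when $q_*=z$. Thus $\delta$ decays faster than any power of $\varepsilon$.

Average (B.5) over $\mathsf e$ with a fixed smooth probability density $\psi$, compactly supported in $\mathcal D\cap\{|\mathsf e|<\theta\}$. We get

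$$\Big|\int\tilde f_n\,(r_n-r_n*\psi)\,dq\Big|\le C\theta+o(1).$$

Now $r_n*\psi-(\int r_n)\,\psi(\cdot-q_*)\to0$ in $L^1$. By local convergence,

$$\int\tilde f_n\,\psi(\cdot-q_*)\,dq\to c_A\int e^{-F}\psi(\cdot-q_*)\,dq=c_Ae^{-F(q_*)}+O(\theta).$$

Letting $\theta\to0$ proves (B.6). The same statement holds on the side of $B$.

Taking $r_n$ proportional to $e^{-U/\varepsilon}\chi(|q-a|/\varepsilon^{1/3})$ gives $\mu_A(f_n)\to c_A$.

**Step 2: the function $\sigma$.** By [B1] and a partition of unity, there is $\xi\in C_c^\infty(\mathbb R^d)$ which equals $(q-z)_1$ near $z$, is negative on $\bar O_A\setminus\{z\}$, and is positive on $\bar O_B\setminus\{z\}$. Put $\sigma=1-\chi(\xi/\sqrt\varepsilon)$.

On $\{|\xi|\le2\sqrt\varepsilon\}$ we have $U/\varepsilon\ge c|x|^2-C$. This follows from the Hessian near $z$, from the growth of $U$ at infinity, and from compactness in between. Consequently

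$$|L\sigma|\,e^{-U/\varepsilon}\le C|p|\,e^{-c|x|^2},\tag{B.7}$$

and $\|L\sigma\|_{L^1(m)}\le C$.

**Step 3: the function $g$.** Let $\Theta$ be the standard normal distribution function, and $\chi_R=\chi(|x|/R)$. Define

$$\ell=\frac{\omega^2x_1+\lambda p_1}{\sqrt{\gamma\lambda}},\qquad\ell'=\frac{\omega(p_1+\lambda x_1)}{\sqrt{\gamma\lambda}},\qquad g=\chi_R\,\Theta(\ell)+(1-\chi_R)\,\sigma.$$

The relation $\lambda^2+\gamma\lambda=\omega^2$ gives

$$\ell^2+p_1^2-\omega^2x_1^2=\ell'^2,\qquad d\ell\,d\ell'=\omega\,dx_1dp_1.\tag{B.8}$$

Since $\gamma|\nabla_p\ell|^2=\lambda$, it follows that

$$\mathcal E(g)=\frac{\lambda}{2\pi}\int\chi_R^2\,e^{-\ell^2}dm\to\frac{\lambda\,e^{-F(z)}}{\omega\sqrt{2\pi}}\int e^{-Q}dx_\perp=\kappa,$$

and that

$$\langle p_1\Theta(\ell)\rangle=\sqrt{\lambda/\gamma}\,\langle\Theta'(\ell)\rangle=\frac{\lambda}{\omega\sqrt{2\pi}}\,e^{-\omega^2x_1^2/2}.\tag{B.9}$$

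For fixed $n$, the integrability of $Lg$ and $Lg^\sharp$ follows from Lemma 2.2.

**Step 4: the flux.** Write

$$Lg=\chi_RL\Theta(\ell)+(1-\chi_R)L\sigma+\Upsilon,\qquad\Upsilon=(\Theta(\ell)-\sigma)\,p\cdot\nabla_x\chi_R.$$

For $|x|\le2R$, we have $L\ell=\lambda\ell+O\big(\sqrt\varepsilon(R^2+|\nabla_qI|)\big)$. Since $\Theta''(\ell)=-\ell\Theta'(\ell)$,

$$|L\Theta(\ell)|\le C\sqrt\varepsilon\,(R^2+|\nabla_qI|)\,\Theta'(\ell).$$

By (B.9) and Lemma 2.2, the first term of $Lg$ is $O(\sqrt\varepsilon R^3)$ in $L^1(m)$. The second tends to zero in $L^1(m)$ by (B.7).

We next check that $\Upsilon\to0$ in $L^2(m)$. On its support, $R\le|x|\le2R$ and

$$|\Theta(\ell)-\sigma|^2\le e^{-\ell^2}+\mathbf 1_{\{\ell x_1\le0\}}+\mathbf 1_{\{|x_1|\le2\}}.$$

After multiplication by $e^{-U/\varepsilon-|p|^2/2}$, each term is at most $Ce^{-c(|x|^2+|p|^2)}$. For the first term this follows from (B.8). For the second, $\ell x_1\le0$ implies $\omega|x_1|\le(\lambda/\omega)|p_1|$, and $\lambda<\omega$. For the third it is immediate. Integration over $|x|\ge R$ proves the assertion.

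By (3.2) and the Gaussian Poincaré inequality, $\|f_n-\langle f_n\rangle\|_{L^2(m)}\le C$. We may therefore replace $f_n$ by $\langle f_n\rangle$ in $\int f_n\Upsilon\,dm$. Using (B.9),

$$\int f_nLg\,dm=\frac{\lambda}{\omega\sqrt{2\pi}}\int\tilde f_n(z+\sqrt\varepsilon x)\,\partial_{x_1}\chi_R\;e^{-Q(x_\perp)}\,dx+o(1).$$

The same formula holds for $f_n^\sharp$.

Since $\int|\partial_{x_1}\chi_R|\,dx_1\le2$, inserting the factor $\chi(|x_\perp|/\sqrt R)$ changes the integral by $o(1)$. The weight then splits into two smooth pieces. One is supported in $\{x\in\mathcal D,\ x_1\le-R/2\}$, and its mass tends to $\int e^{-Q}$. The other is its mirror image, with the opposite sign. Applying (B.6) on both sides gives (5.2). ∎

### Proof of Theorem 6.1

Each limit below is identified uniquely, so we may work along subsequences on which the profiles converge locally.

**The mean.** The label $\zeta^A$ jumps up in $A$ and down in $B$. Hence $\pi(\sigma)=\pi(g)=-k$, and (3.1) gives

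$$k=\int hL\sigma\,dm=\int hLg\,dm.$$

The first equality shows that $\|\zeta^A\|=2k\le C$. Since $h=1$ on $A$ and $h=0$ on $B$, we have $c_A=1$ and $c_B=0$. By (5.2), $k\to\kappa$. By (5.1), $T_{AB}=m(h)/k\sim\bar T$.

**The law under $\mu_A$.** Fix $s>0$ and put $\alpha=s/\bar T$. Let $t_B(t)$ be the time of the last visit to $B$ up to time $t$, and consider

$$\zeta_t=e^{-\alpha(t-t_B(t))}.$$

By time reversal, its profile $f$ satisfies $f^\sharp(X)=\mathbb E_X[e^{-\alpha\tau_B}]$.

The process $\zeta$ decreases at rate $\alpha\zeta_t$ outside $B$, and increases only when $q_t\in B$. By stationarity, its mean increase equals its mean decrease. Therefore

$$\|\zeta\|\le2\alpha\,m(B^c)\le C,\qquad\pi(g)=\alpha\int f(1-g)\,dm,$$

and the same formula holds for $g^\sharp$. By (5.1) and Proposition 5.1, both $\pi(g)$ and $\pi(g^\sharp)$ tend to $s\kappa c_A$. Here $c_B=1$, so (3.1) and (5.2) give $\kappa(1-c_A)=s\kappa c_A$. Thus

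$$\mu_A(f)\to c_A=\frac1{1+s}.$$

**Concentration under $\mu_A$.** Since $\zeta_0\le e^{\alpha t}\zeta_t$,

$$\mathbf E[f(X_t)(\zeta_t-\zeta_0)]=\mathbf E[(1-f(X_t))(\zeta_0-\zeta_t)]\le(e^{\alpha t}-1)\,m\big(f(1-f)\big).$$

By (3.2) and (5.1), this yields

$$\mathcal E(f)\le s\kappa\,\mu_A\big(f(1-f)\big)+o(1).$$

On the other hand,

$$2\mathcal E(f,g^\sharp)=-\int f(L+L^*)g^\sharp\,dm=\pi(g^\sharp)-\int f^\sharp Lg\,dm\to2\kappa(1-c_A).$$

As $\mathcal E(g^\sharp)=\mathcal E(g)\to\kappa$, the Cauchy–Schwarz inequality gives

$$\liminf\mathcal E(f)\ge\kappa(1-c_A)^2=s\kappa\,c_A(1-c_A).$$

Comparing the two bounds shows that $\limsup\mu_A(f^2)\le c_A^2$. Hence $f$, and so $f^\sharp$, tends to $c_A$ in $L^2(\mu_A)$.

**The law under $\nu_{\rm E}$.** Take $\varphi=\alpha f^\sharp$ in (3.3). By the Markov property,

$$k\big(1-\nu_{\rm E}(f^\sharp)\big)=\alpha\int f^\sharp h\,dm\to s\kappa c_A.$$

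Thus $\nu_{\rm E}(f^\sharp)\to1/(1+s)$ for every $s$, and $\tau_B/\bar T$ is asymptotically exponential under $\nu_{\rm E}$.

Next, for every $t$, the Markov property gives

$$|f^\sharp(X)-c_A|\le\mathbb P_X(\tau_B\le t)+\alpha t+\mathbb E_X\big[|f^\sharp-c_A|(X_t)\,\mathbf 1_{\{t<\tau_B\}}\big].$$

Average over $t\in[0,\theta\bar T]$, integrate against $\nu_{\rm E}$, and use (3.3):

$$\nu_{\rm E}(|f^\sharp-c_A|)\le\mathbb P_{\nu_{\rm E}}(\tau_B\le\theta\bar T)+s\theta+\frac1{k\theta\bar T}\int|f^\sharp-c_A|\,h\,dm.$$

The last term tends to zero by the concentration under $\mu_A$ and (5.1). Letting $n\to\infty$ and then $\theta\to0$ completes the proof of the second item.

**Independence.** The first two items also hold with $A$ and $B$ exchanged. By the invariance of Palm measures under the shift to the next jump, each successive entrance point has the reactive entrance distribution of the corresponding set. By the strong Markov property and the second item, the conditional Laplace transform of each normalized reaction time, given the past, tends to $1/(1+s)$ in $L^1$. The third item follows by induction. ∎

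### Proof of Corollary 6.2

Take $\varphi(X)=\mathbb P_X(\tau_B\le t_n)$ in (3.3). By (5.1) and the lower bound on $t_n$,

$$m(A)\,\mathbb P_{\mu_A}(\tau_B\le t_n)=k\,\mathbb E_{\nu_{\rm E}}[\tau_B\wedge t_n]+o(t_n).$$

Along any subsequence on which $t_n/\bar T$ converges, Theorem 6.1 shows that $\mathbb E_{\nu_{\rm E}}[\tau_B\wedge t_n]/t_n$ and $\mathbb E_{\mu_A}[\tau_B\wedge t_n]/t_n$ have the same positive limit. Therefore $\widehat T\sim m(A)/k\sim T_{AB}$. ∎

### Proof of Proposition A.1

We use a change of measure of Donsker–Varadhan type. Fix small $\varepsilon,\Omega>0$. Put $\psi=\chi(\xi/\sqrt\varepsilon)$, which vanishes on $B$, and $\mathsf Rq=(e_3\times q^1,e_3\times q^2)$. Add to the equation for $p$ the drift

$$\mathsf d(q)=2\sqrt\varepsilon\,\nabla\log\psi+\gamma\Omega\,\mathsf Rq.$$

The Hamiltonian flow with potential $V-2\log\psi$ conserves the angular momentum

$$\mathsf J=\mathsf Rq\cdot p+\sum_j(e_3\times y_j)\cdot v_j.$$

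The new thermostat preserves the Gaussian law centred at $\Omega\mathsf Rq$. The function $H-2\log\psi-\Omega\mathsf J$ has compact sublevel sets, and its image by the new generator is at most $\gamma d$. The modified process thus stays in $\{\psi>0\}$, does not explode, and has the invariant probability $\mu'\propto\psi^2e^{\Omega\mathsf J}\mu$.

By Girsanov's theorem, the relative entropy of its stationary law on $[0,t]$ with respect to $\mathbb P_\mu$ is

$$\operatorname{Ent}(\mu'\mid\mu)+\frac t{4\gamma}\,\mu'(|\mathsf d|^2)<\infty.$$

This law is carried by $\{\tau_B>t\}$, so its entropy is at least $-\log\mathbb P_\mu(\tau_B>t)$. Hence $k_{\rm Q}\le\mu'(|\mathsf d|^2)/(4\gamma)$.

Under $\mu'$, the density of $q$ is proportional to

$$\psi^2\,e^{-U/\varepsilon+\Omega^2|\mathsf Rq|^2/2}\Big(\int e^{-w(q^1-y)-w(q^2-y)}\varrho_n(dy)\Big)^N,$$

where $\varrho_n$ is the probability proportional to $e^{-\Psi_n+\Omega^2|e_3\times y|^2/2}dy$. We have $\varrho_n(|y|\le R_n/2)\le Ce^{-c\Omega^2R_n^2}$ and $N=O(R_n^3)$, while $w$ decays as $|y|^{-12}$. The last factor is therefore at most $1$ and tends to $1$ pointwise. Letting $n\to\infty$ and then $\Omega\to0$ gives

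$$\limsup_{n\to\infty}k_{\rm Q}\le\frac\varepsilon\gamma\,\frac{\int|\nabla\psi|^2e^{-U/\varepsilon}dq}{\int\psi^2e^{-U/\varepsilon}dq}\le Ce^{-1/\varepsilon},$$

with $C$ independent of $\mathfrak z$ and $\varepsilon$. If $\varepsilon_n\to0$ slowly enough, Theorem 6.1 thus gives $\limsup k_{\rm Q}T_{AB}\le Ce^{F(z)-F(a)}$.

For the Poisson process, $F(q)=\mathfrak z\int(1-e^{-w(q^1-y)-w(q^2-y)})\,dy$. Since $z^1=z^2$ and $a^1\ne a^2$,

$$F(a)-F(z)=\frac{\mathfrak z}2\int\big|e^{-w(a^1-y)}-e^{-w(a^2-y)}\big|^2dy=c\,\mathfrak z,\qquad c>0.\qquad∎$$
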